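\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\CSol}{\mathcal{S}ol}
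\newcommand{\wK}{\widetilde{K}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\wm}{\widetilde{m}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\wSL}{\widetilde{SL}}
\newcommand{\XcY}{X\circ Y}
\newcommand{\pp}{({+},{+})}
\newcommand{\pmi}{({+},{-})}
\newcommand{\mip}{({-},{+})}
\newcommand{\mm}{({-},{-})}

\begin{document}

\title[$K$-type formulas for solution spaces]
{A short proof of the $K$-type formulas for solutions to
intertwining differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the Peter--Weyl type formulas of Kubo and
{\O}rsted for the $K$-finite solutions to intertwining differential
operators, and of their $K$-type formulas for $\wSL(3,\R)$.
The general formulas come from Frobenius reciprocity and the fact that
the image of $A^*$ is the orthogonal complement of the kernel of $A$.
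For the small representations of $\wSL(3,\R)$ we solve one equation,
$x^2p_{yy}=y^2p_{xx}$, on all $K$-types at once. As a module for the
quaternion group, its space of polynomial solutions consists of copies
of the span of $1,x,y,xy$, repeated every four degrees.
No special functions are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P=MAN$ be a parabolic subgroup of a real reductive Lie group $G$,
and let $K$ be a maximal compact subgroup. The kernel of an intertwining
differential operator between homogeneous vector bundles over $G/P$ is a
representation of $G$. This paper concerns its decomposition under $K$.

Such kernels provide models of minimal representations, as in the work of
Kostant (\cite{Kostant90}), Binegar--Zierau (\cite{BZ91}), and
Kobayashi--{\O}rsted (\cite{KO03}). Kable (\cite[Thm.~2.6]{Kable11})
obtained a general $K$-type formula for systems of operators on a line
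bundle. Kubo--{\O}rsted (\cite{KuOr19}) extended it to three settings:
\begin{enumerate}
\item VV case: both bundles have arbitrary rank (Theorem \ref{thm:VV});
\item LV case: the source is a line bundle (Theorem \ref{thm:LV});
\item LL case: both are line bundles (Theorem \ref{thm:LL}).
\end{enumerate}
In the last two the operator may be tensored with a representation of the
component group $M/M_0$. They then applied the formula to the double
cover $\wSL(3,\R)$ of $SL(3,\R)$. We reprove the three formulas and both
theorems of the application.

We first state the LL case; the notation is set up fully in
Section \ref{sec:IDO}. Put $L=K\cap M$, and write $I_P(\sigma,\lambda)$
for the representation induced from $\sigma\otimes e^{\lambda+\rho}$.
Let $\D_u=R(u)$, with $u\in\U(\fg)$, be an intertwining differential
operator from $I_P(\triv,\lambda)$ to $I_P(\chi,\nu)$, where $\chi$ is a
character of $M$. For $\xi\in\Irr(M/M_0)$, let $\CSol_{(u;\lambda)}(\xi)$
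be the kernel of $\D_u\otimes\id_\xi$ in $I_P(\xi,\lambda)$.
Take $u^\flat\in\U(\fk)$ with $u^\flat\otimes\one=u\otimes\one$ in
$\U(\fg)\otimes_{\U(\fp)}\C_{-\lambda-\rho}$. For
$(\delta,V_\delta)\in\Irr(K)$, put
\[
\Sol_{(u)}(\delta)=\ker d\delta(\tau(u^\flat))\subset V_\delta,
\]
where $\tau$ is complex conjugation with respect to the Lie algebra of
$G$. The element $u^\flat$ can always be chosen so that these spaces are
$L$-stable (Lemma \ref{lem:choice}), and we allow any such choice.
A subscript $K$ indicates $K$-finite vectors.

\begin{thm}[{\cite[Thm.~1.2]{KuOr19}}]\label{thm:LL}
For every $\D_u$ and $\xi$ as above, there is a $K$-isomorphism
\[
\CSol_{(u;\lambda)}(\xi)_K\simeq\bigoplus_{\delta\in\Irr(K)}
V_\delta\otimes\Hom_L\bigl(\Sol_{(u)}(\delta),\xi\bigr).
\]
\end{thm}

The idea of our proof is as follows. By Frobenius reciprocity, $K$-maps
$V_\delta\to I_P(\xi,\lambda)$ are the same as $L$-maps
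$T\colon V_\delta\to\xi$. The differential operator acts on them by
$T\mapsto TA^*$, where $A=d\delta(\tau(u^\flat))$. Now $TA^*=0$ says that
$T$ vanishes on $(\ker A)^\perp$, so that $T$ is simply a map on $\ker A$.

For the application take $G=\wSL(3,\R)$, with minimal parabolic subgroup
$\wB=\wM AN$ and maximal compact subgroup $\wK\simeq SU(2)$. Here $\wM$ is
the quaternion group. Its irreducible representations are four characters
$({\pm},{\pm})$ and a two-dimensional representation $\HH$.
Let $V_{(n/2)}\in\Irr(\wK)$ have dimension $n+1$. In terms of matrix units,
put $X=E_{21}$, $Y=E_{32}$, and $\XcY=XY+YX\in\U(\fg)$.
The operators $\D_X$ and $\D_Y$ are intertwining for $\lambda=-\rho$, and
$\D_{\XcY}$ is intertwining for $\lambda=-\wrho$, where $\wrho=\rho/2$.
The index $(X,Y)$ refers to common solutions of $\D_X$ and $\D_Y$.

\begin{thm}[{\cite[Thm.~1.5]{KuOr19}}]\label{thm:rho}
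Let $u$ be $X$, $Y$, or $(X,Y)$, and let $\sigma\in\Irr(\wM)$. The space
$\CSol_{(u;-\rho)}(\sigma)$ is non-zero for exactly five pairs
$(u,\sigma)$, whose $\wK$-types are
\begin{align*}
\CSol_{(X;-\rho)}(\pp)_{\wK}\simeq\CSol_{(Y;-\rho)}(\pp)_{\wK}
&\simeq\bigoplus_{k\ge0}V_{(2k)},\\
\CSol_{(X;-\rho)}(\pmi)_{\wK}\simeq\CSol_{(Y;-\rho)}(\mip)_{\wK}
&\simeq\bigoplus_{k\ge0}V_{(2k+1)},\\
\CSol_{(X,Y;-\rho)}(\pp)_{\wK}&\simeq V_{(0)}.
\end{align*}
\end{thm}

\begin{thm}[{\cite[Thm.~1.6]{KuOr19}}]\label{thm:wrho}
The space $\CSol_{(\XcY;-\wrho)}(\sigma)$ is non-zero for exactly three
$\sigma\in\Irr(\wM)$, whose $\wK$-types are
\[
\CSol_{(\XcY;-\wrho)}(\sigma)_{\wK}\simeq
\begin{cases}
\bigoplus_{k\ge0}V_{(2k)} & \text{if }\sigma=\pp,\\[2pt]
\bigoplus_{k\ge0}V_{(2k+\frac12)} & \text{if }\sigma=\HH,\\[2pt]
\bigoplus_{k\ge0}V_{(2k+1)} & \text{if }\sigma=\mm.
\end{cases}
\]
\end{thm}

These are the $\wK$-types of the small representations attached to the
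minimal nilpotent orbit (\cite{RS82, Torasso83}); the case $\sigma=\HH$
is Torasso's representation.

To prove Theorem \ref{thm:wrho} one must find the kernel of a second-order
operator on each $\wK$-type, together with the action of $\wM$ on it.
In \cite{KuOr19} the kernel is found from Euler's hypergeometric equation.
The action is then determined case by case modulo $4$, using Gauss's
summation formula for the characters and a separate irreducibility
argument for $\HH$. There are other treatments, which cover a
one-parameter family of operators containing $\D_{\XcY}$.
Kable (\cite[Thm.~5.13]{Kable12}) finds the dimensions of the kernels for
the linear group by factoring tridiagonal determinants.
Tamori (\cite[Sect.~6]{Tamori21}) and Kubo--{\O}rsted (\cite{KuOr21}) use
hypergeometric polynomials in a different model of the $\wK$-types; see
\cite[Sect.~1]{KuOr21} for a comparison.

We work instead in $\C[x,y]$, which contains each $\wK$-type once.
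The equation becomes $x^2p_{yy}=y^2p_{xx}$. After the monomials are
rescaled, it says that certain coefficients of $p$ are equal and that the
others vanish. The resulting basis of solutions is symmetric in $x$ and
$y$, so the action of $\wM$ can be read off, and it is the same as on
$1,x,y,xy$. These four polynomials span $\pp$, $\HH$, and $\mm$ in degrees
$0$, $1$, and $2$. None of them has degree $3$, which explains why the
series $V_{(2k+\frac32)}$ is absent.

Several of the ingredients are known. Studying an invariant operator on
Frobenius multiplicity spaces is classical (see \cite[Chap.~5]{Wallach73}),
and our identity \eqref{eqn:adjoint} is the dual form of the computation
with matrix coefficients in \cite{Kable11, KuOr19}. The gain in
Section \ref{sec:IDO} is one of economy. We do not decompose the whole
induced representation or pass to conjugate representations, and the
separate analysis of the tensored solution space in
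\cite[Sect.~2.5]{KuOr19} is replaced by an orthogonal complement.
The possibility of using recurrences for $\wSL(3,\R)$ is mentioned, but
not pursued, in the introduction of \cite{KuOr19}. Finally,
$x^2\partial_y^2-y^2\partial_x^2$ is, up to a scalar, the two-axis
countertwisting Hamiltonian of quantum optics. Pan--Zhang--Draayer
(\cite{PZD16}) sort the exponents of $x$ and $y$ modulo $4$, as we do, in
their Bethe ansatz for its spectrum. Our contribution is the argument of
Proposition \ref{prop:main}, which gives the kernel and its
$\wM$-structure in a single step.

The paper is organized as follows. Section \ref{sec:IDO} proves the
general formulas, including Theorem \ref{thm:LL}. Section \ref{sec:SL3}
fixes the notation for $\wSL(3,\R)$ and writes down the three operators.
Theorems \ref{thm:rho} and \ref{thm:wrho} are proved in
Sections \ref{sec:rho} and \ref{sec:wrho}. No result of \cite{KuOr19} is
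used.

\section{Intertwining differential operators and Frobenius reciprocity}
\label{sec:IDO}

In this section we prove the general $K$-type formulas. The duality
theorem, recalled first, serves only to name the operators that appear in
the statements.

\subsection{Duality theorem}\label{subsec:duality}

Real Lie algebras carry a subscript $0$, which is dropped on
complexification. We take $MA$ to be stable under the Cartan involution
that fixes $K$. Then $G=KP$ and $K\cap P=L$.

For a finite-dimensional representation $(\sigma,W)$ of $M$ and
$\lambda\in\fa^*$, let $W_{\sigma,\lambda}$ be the $P$-module
$\sigma\otimes e^{\lambda+\rho}$ with trivial action of $N$. Here $\rho$
is half the sum of the positive roots, restricted to $\fa$. Put
\begin{align*}
I_P(\sigma,\lambda)&=\{F\in C^\infty(G,W_{\sigma,\lambda}):
F(gp)=p^{-1}F(g)\text{ for }g\in G,\ p\in P\},\\
M_\fp(\sigma^\vee,-\lambda)&=\U(\fg)\otimes_{\U(\fp)}W_{\sigma,\lambda}^\vee.
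\end{align*}
The group $G$ acts on the first space by left translation, and $P$ acts
on the second diagonally. We write $R$ for the action of $\U(\fg)$ by
right differentiation. Let $E_{\eta,\nu}$ be a second $P$-module of the
same kind.

\begin{thm}[{duality theorem, \cite[Lem.~2.4]{CS90}, \cite[Thm.~2.9]{KP16}}]
The intertwining differential operators $I_P(\sigma,\lambda)\to I_P(\eta,\nu)$
are exactly the operators $\D_\varphi$ with
$\varphi\in\Hom_P(E_{\eta,\nu}^\vee,M_\fp(\sigma^\vee,-\lambda))$, where
\begin{equation}\label{eqn:D}
\langle\D_\varphi F,x^\vee\rangle=\sum_i\langle R(u_{x,i})F,w_{x,i}^\vee\rangle
\qquad\text{if}\quad\varphi(x^\vee)=\sum_iu_{x,i}\otimes w_{x,i}^\vee.
\end{equation}
\end{thm}

Any expression for $\varphi(x^\vee)$ may be used in \eqref{eqn:D}, since
$R(Z)F=-Z\cdot F$ for $Z\in\fp$. As $\fg=\fk+\fp$, the
Poincar\'e--Birkhoff--Witt theorem gives $\U(\fg)=\U(\fk)\U(\fp)$.
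We may therefore write
\begin{equation}\label{eqn:flat}
\varphi(x^\vee)=\sum_iu^\flat_{x,i}\otimes w_{x,i}^\vee
\qquad\text{with } u^\flat_{x,i}\in\U(\fk).
\end{equation}

\subsection{Peter--Weyl type formula for the VV case}\label{subsec:VV}

Give each $V_\delta$ a $K$-invariant inner product, and let $*$ denote the
adjoint. We use two standard facts about compact groups. First, any
$K$-stable subspace $\mathcal S$ of $I_P(\sigma,\lambda)$ satisfies
\begin{equation}\label{eqn:isotypic}
\mathcal S_K\simeq\bigoplus_{\delta\in\Irr(K)}
V_\delta\otimes\Hom_K(V_\delta,\mathcal S).
\end{equation}
Second, evaluation at the identity $e$ is an isomorphism (Frobenius
reciprocity)
\begin{equation}\label{eqn:Frob}
\Hom_K(V_\delta,I_P(\sigma,\lambda))\simeq\Hom_L(V_\delta,W).
\end{equation}
The $K$-map corresponding to $T$ is
$\Phi_T(v)(kp)=p^{-1}T\delta(k)^{-1}v$.

\begin{thm}[VV case]\label{thm:VV}
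With $\varphi$ written as in \eqref{eqn:flat}, we have
$(\ker\D_\varphi)_K\simeq\bigoplus_{\delta}V_\delta\otimes H_\delta$,
where $H_\delta$ consists of the $T\in\Hom_L(V_\delta,W)$ such that
\begin{equation}\label{eqn:condition}
\sum_iw_{x,i}^\vee\circ T\circ d\delta(\tau(u^\flat_{x,i}))^*=0
\qquad\text{for all }x^\vee\in E^\vee.
\end{equation}
\end{thm}

\begin{proof}
Let $Z\in\fk_0$. Applying $R(Z)$ to a function $k\mapsto T\delta(k)^{-1}v$
on $K$ replaces $T$ by $-T\,d\delta(Z)=T\,d\delta(Z)^*$. This holds for
any linear map $T$, so we may iterate it and extend complex-linearly:
\begin{equation}\label{eqn:adjoint}
\bigl(R(a)\Phi_T(v)\bigr)(e)=T\,d\delta(\tau(a))^*v
\qquad\text{for }a\in\U(\fk).
\end{equation}
By \eqref{eqn:Frob} for $I_P(\eta,\nu)$, the $K$-map $\D_\varphi\circ\Phi_T$
is zero if and only if its evaluation at $e$ is zero. By \eqref{eqn:D} and
\eqref{eqn:adjoint}, this is condition \eqref{eqn:condition}. Hence
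$\Hom_K(V_\delta,\ker\D_\varphi)\simeq H_\delta$, and
\eqref{eqn:isotypic} applies.
\end{proof}

\begin{rem}
Identify $\bar V_\delta\otimes W$ with $\Hom(V_\delta,W)$ by
$\bar v\otimes w\mapsto(\,\cdot\,,v)w$. For $T=\sum_j\bar v_j\otimes w_j$,
the left side of \eqref{eqn:condition} becomes
$\sum_{i,j}\langle w_j,w^\vee_{x,i}\rangle\,
\overline{d\delta(\tau(u^\flat_{x,i}))v_j}\in\bar V_\delta$.
Thus $H_\delta$ is the space written
$\Sol_{(\varphi)}(\bar V_\delta\otimes W_\sigma)^{K\cap M}$ in
\cite[Sect.~2.3]{KuOr19}.
\end{rem}

\subsection{Specialization to the LV and LL cases}\label{subsec:LV}

Now let $\sigma$ be a character, so that
$\varphi(x^\vee)=u_x^\flat\otimes\one$ with $u_x^\flat\in\U(\fk)$. Put
\[
A_x=d\delta(\tau(u_x^\flat)),\qquad
\Sol_{(\varphi)}(\delta)=\bigcap_{x^\vee\in E^\vee}\ker A_x.
\]
The following lemma is needed only to give a meaning to
$\Hom_L(\Sol_{(\varphi)}(\delta),\,\cdot\,)$.

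\begin{lem}\label{lem:choice}
The $u_x^\flat$ can be chosen so that every $\Sol_{(\varphi)}(\delta)$ is
$L$-stable.
\end{lem}

\begin{proof}
Since $L$ is compact, the $\Ad(L)$-stable subspace
$\{a\in\U(\fk):a\otimes\one=0\}$ has a stable complement $C$ in $\U(\fk)$.
Choose the $u_x^\flat$ in $C$. They then form the set
$\{a\in C:a\otimes\one\in\operatorname{im}\varphi\}$, which is
$\Ad(L)$-stable. So conjugation by $\delta(L)$ permutes the $A_x$ and
$\delta(L)$ preserves their common kernel.
\end{proof}

Let $(\xi,U)$ be a finite-dimensional representation of $M/M_0$.
As $\fp$ acts trivially on $U$, we have
$M_\fp(\sigma^\vee,-\lambda)\otimes U^\vee
=M_\fp(\sigma^\vee\otimes\xi^\vee,-\lambda)$ as $P$-modules. The $P$-map
\begin{equation}\label{eqn:tensor}
\varphi\otimes\id\colon\;x^\vee\otimes z^\vee\longmapsto u_x^\flat\otimes z^\vee
\end{equation}
thus defines an intertwining operator on $I_P(\sigma\otimes\xi,\lambda)$.
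This operator is $\D_\varphi\otimes\id_\xi$.

\begin{thm}[LV case]\label{thm:LV}
For any choice of the $u_x^\flat$ as in Lemma \ref{lem:choice},
\[
\ker(\D_\varphi\otimes\id_\xi)_K\simeq\bigoplus_{\delta\in\Irr(K)}
V_\delta\otimes\Hom_L\bigl(\Sol_{(\varphi)}(\delta),\sigma\otimes\xi\bigr).
\]
\end{thm}

\begin{proof}
For the map \eqref{eqn:tensor}, condition \eqref{eqn:condition} says that
$TA_x^*=0$ for all $x^\vee$. Equivalently, $T$ vanishes on
$\sum_x\operatorname{im}A_x^*=S^\perp$, where $S=\Sol_{(\varphi)}(\delta)$.
Since $V_\delta=S\oplus S^\perp$ as $L$-modules, restriction to $S$
identifies the space of such $T$ with $\Hom_L(S,\sigma\otimes\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LL}]
Take $\sigma$ trivial and $\dim E=1$ in Theorem \ref{thm:LV}. The image of
$\varphi$ is spanned by $u\otimes\one$, and $\D_\varphi=R(u)$.
\end{proof}

\begin{rem}
If $\fk\cap\fm=0$, then $u^\flat$ is unique. In general some care in the
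choice is needed. For $u=1$ one could take $u^\flat=1+Z$ with any
$Z\in\fk\cap\fm$, and an eigenspace of $d\delta(\tau(Z))$ need not be
$L$-stable. For an arbitrary choice, the proof above gives the same formula
with $S$ replaced by $\bigcap_{l\in L}\delta(l)S$, because an $L$-map that
vanishes on $S^\perp$ vanishes on all its $L$-translates.
\end{rem}

\subsection{Common solution spaces}\label{subsec:common}

Let $\D_{\varphi_1},\dots,\D_{\varphi_n}$ have the same source and
arbitrary targets. The map $\Phi_T$ takes values in their common kernel
exactly when \eqref{eqn:condition} holds for every $\varphi_j$. Letting
$x^\vee$ run over the domains of all the $\varphi_j$ in the two proofs
above, we obtain Theorems \ref{thm:VV} and \ref{thm:LV} for the common
kernel. In the latter, $\Sol_{(\varphi)}(\delta)$ becomes
$\bigcap_j\Sol_{(\varphi_j)}(\delta)$.

\section{Application to $\wSL(3,\R)$}\label{sec:SL3}

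From now on $G=\wSL(3,\R)$, and $P=\wB$ is the preimage of the upper
triangular subgroup. Then $L=\wM$ is finite. In this section we turn the
three operators into operators on $\C[x,y]$. The normalizations of
$\wK$ and $\wM$ agree with \cite[Sect.~4]{KuOr19}.

\subsection{The groups $\wK$ and $\wM$}

The elements
\[
B_1=E_{31}-E_{13},\qquad B_2=E_{32}-E_{23},\qquad B_3=E_{21}-E_{12}
\]
of $\fk_0=\mathfrak{so}(3)$ satisfy $[B_1,B_2]=B_3$ and its cyclic
permutations. So do the matrices $\frac12\wm_j\in\mathfrak{su}(2)$, where
\[
\wm_1=\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix},\quad
\wm_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\wm_3=\begin{pmatrix}0&\sqrt{-1}\\\sqrt{-1}&0\end{pmatrix}.
\]
We identify $\wK$ with $SU(2)$ by $B_j\mapsto\frac12\wm_j$. Then
$\exp(\pi B_j)=\wm_j$, so $\wm_1$ and $\wm_2$ lie over $\diag(-1,1,-1)$ and
$\diag(1,-1,-1)$. They generate $\wM$.

The characters $\pp$, $\pmi$, $\mip$, $\mm$ send an element over
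$\diag(a_1,a_2,a_3)$ to $1$, $a_3$, $a_1$, $a_1a_3$, respectively.
The representation $\HH$ is the restriction of $\C^2$ to $\wM$.

\subsection{Polynomial realization in two variables}

Let $x,y$ be the standard basis of $\C^2$. We realize $V_{(n/2)}$ as the
space of homogeneous polynomials of degree $n$ in $\C[x,y]=S(\C^2)$.
The action is
\begin{gather}
B_2=\tfrac12(x\partial_y-y\partial_x),\qquad
B_3=\tfrac{\sqrt{-1}}2(x\partial_y+y\partial_x),\label{eqn:B}\\
(\wm_1p)(x,y)=p(\sqrt{-1}\,x,-\sqrt{-1}\,y),\qquad
(\wm_2p)(x,y)=p(-y,x).\label{eqn:m}
\end{gather}
Evaluating on $\wm_1$ and $\wm_2$, we find
\begin{equation}\label{eqn:chars}
\C(x^2-y^2)\simeq\pmi,\qquad\C(x^2+y^2)\simeq\mip,\qquad\C xy\simeq\mm.
\end{equation}

\subsection{The intertwining differential operators}

Let $\one$ be the generator of the Verma module $M_\fp(\triv,-\lambda)$.

\begin{lem}\label{lem:operators}
The operators $\D_X,\D_Y$ are intertwining for $\lambda=-\rho$, and
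$\D_{\XcY}$ is intertwining for $\lambda=-\wrho$. Moreover,
\[
X^\flat=B_3,\qquad Y^\flat=B_2,\qquad(\XcY)^\flat=B_3B_2+B_2B_3.
\]
\end{lem}

\begin{proof}
The element $H=[E_{12},X]$ acts on $\one$ by $c=0$ if $\lambda=-\rho$, and
by $c=-\frac12$ if $\lambda=-\wrho$. Since $[E_{12},Y]=0$ and $[H,Y]=Y$,
\[
E_{12}Y\one=0,\qquad E_{12}X\one=c\one,\qquad
E_{12}(\XcY)\one=(2c+1)Y\one.
\]
The same holds with $(E_{23},Y,X)$ in place of $(E_{12},X,Y)$. So for the
stated $\lambda$ the vectors $X\one$, $Y\one$, $(\XcY)\one$ are killed by
$\fn$. They are also eigenvectors of $\wM A$, and so each spans a
$\wB$-stable line and defines an intertwining operator.

Next, $B_3\one=X\one$ and $B_2\one=Y\one$. Hence
$B_3B_2\one=(X-E_{12})Y\one=XY\one$, and likewise $B_2B_3\one=YX\one$.
\end{proof}

These elements $u^\flat$ are fixed by $\tau$. Let $\Sol_{(u)}(n)$ be the
space of homogeneous polynomials of degree $n$ killed by $u^\flat$, or by
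both $X^\flat$ and $Y^\flat$ if $u=(X,Y)$. Theorem \ref{thm:LL} and
Section \ref{subsec:common} give
\begin{equation}\label{eqn:SL3}
\CSol_{(u;\lambda)}(\sigma)_{\wK}\simeq\bigoplus_{n\ge0}
V_{(n/2)}\otimes\Hom_{\wM}\bigl(\Sol_{(u)}(n),\sigma\bigr).
\end{equation}
The space $\CSol_{(u;\lambda)}(\sigma)$ is closed and $\wK$-stable, so its
$\wK$-finite vectors are dense in it. It is therefore non-zero if and only
if \eqref{eqn:SL3} is non-zero.

\section{The case of infinitesimal character $\rho$}\label{sec:rho}

The two first-order operators are diagonal in suitable linear coordinates.

\begin{proof}[Proof of Theorem \ref{thm:rho}]
By \eqref{eqn:B}, the operator $X^\flat=B_3$ acts on $(x+y)^i(x-y)^j$ by a
fixed non-zero multiple of $i-j$. The same is true of $Y^\flat=B_2$ on
$(x+\sqrt{-1}\,y)^i(x-\sqrt{-1}\,y)^j$. Thus there are no non-zero
solutions of odd degree, and by \eqref{eqn:chars}
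\begin{align*}
\Sol_{(X)}(2j)&=\C(x^2-y^2)^j\simeq\pmi^{\otimes j},\\
\Sol_{(Y)}(2j)&=\C(x^2+y^2)^j\simeq\mip^{\otimes j}.
\end{align*}
These two lines coincide only for $j=0$. Both characters have order two,
so \eqref{eqn:SL3} gives the theorem.
\end{proof}

\section{The case of infinitesimal character $\wrho$}\label{sec:wrho}

By Lemma \ref{lem:operators} and \eqref{eqn:B}, the element $(\XcY)^\flat$
acts on $\C[x,y]$ as $\frac{\sqrt{-1}}2(x^2\partial_y^2-y^2\partial_x^2)$.
We therefore have to solve
\begin{equation}\label{eqn:PDE}
x^2p_{yy}=y^2p_{xx}.
\end{equation}
Let $f_j(t)$ be the positive multiple of $t^j$ determined by
\begin{equation}\label{eqn:f}
f_j(t)=t^j\quad(0\le j\le3),\qquad f_{j+4}''(t)=t^2f_j(t)\quad(j\ge0).
\end{equation}

\begin{prop}\label{prop:main}
The polynomial solutions of \eqref{eqn:PDE} have the basis
\[
p_k^{a,b}=\sum_{r+s=k}f_{4r+a}(x)f_{4s+b}(y)
\qquad(k\ge0,\;\;a,b\in\{0,1\}).
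\]
For each $k$, the linear map $x^ay^b\mapsto p_k^{a,b}$ on the span of
$1,x,y,xy$ is $\wM$-equivariant.
\end{prop}

\begin{proof}
Write $p=\sum_{i,j\ge0}c_{i,j}f_i(x)f_j(y)$. Equation \eqref{eqn:PDE}
forces $x^2\mid p_{xx}$ and $y^2\mid p_{yy}$, that is,
\begin{equation}\label{eqn:boundary}
c_{i,j}=0\qquad\text{if }i\in\{2,3\}\text{ or }j\in\{2,3\}.
\end{equation}
Under this condition, \eqref{eqn:f} gives
\[
x^2p_{yy}-y^2p_{xx}=x^2y^2\sum_{i,j\ge0}(c_{i,j+4}-c_{i+4,j})f_i(x)f_j(y).
\]
So $p$ is a solution if and only if \eqref{eqn:boundary} holds and
$c_{i,j+4}=c_{i+4,j}$ for all $i,j\ge0$. The latter says that, for
$0\le a,b\le3$, the coefficient $c_{4r+a,4s+b}$ depends only on $a$, $b$,
and $r+s$. Taking $r=0$ or $s=0$, we see that \eqref{eqn:boundary} then
says that this coefficient vanishes unless $a,b\in\{0,1\}$. This proves
the first assertion.

By \eqref{eqn:m},
\[
\wm_1\,p_k^{a,b}=(\sqrt{-1})^{a-b}\,p_k^{a,b},\qquad
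\wm_2\,p_k^{a,b}=(-1)^a\,p_k^{b,a}.
\]
These formulas do not depend on $k$, and $p_0^{a,b}=x^ay^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wrho}]
The polynomial $p_k^{a,b}$ is homogeneous of degree $4k+a+b$. By
Proposition \ref{prop:main} and \eqref{eqn:chars}, the $\wM$-module
$\Sol_{(\XcY)}(4k+d)$ for $d=0,1,2,3$ is isomorphic to
\[
\C1\simeq\pp,\qquad\C x\oplus\C y\simeq\HH,\qquad
\C xy\simeq\mm,\qquad\{0\},
\]
respectively. The theorem follows from \eqref{eqn:SL3} and Schur's lemma.
\end{proof}

\begin{rem}
The explicit solutions of \cite{KuOr19} are recovered by setting $x=1$.
Let $n=4k+a+b$. In $p_k^{a,b}(1,t)$, the coefficient of $t^{4s+b+4}$
divided by that of $t^{4s+b}$ is
\[
\frac{(n-b-4s)(n-b-4s-1)}{(4s+b+4)(4s+b+3)}\qquad(0\le s\le k).
\]
Hence $p_k^{a,b}(1,t)$ is a multiple of
${}_2F_1[-\frac n4,-\frac{n-1}4,\frac34;t^4]$ if $b=0$, and of
$t\,{}_2F_1[-\frac{n-1}4,-\frac{n-2}4,\frac54;t^4]$ if $b=1$.
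Gauss's summation formula is used in \cite{KuOr19} to find the sign by
which $\wm_2$ acts on these polynomials. In two variables that sign is
visible from the symmetry of the sum defining $p_k^{a,b}$.
\end{rem}

\end{document}
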